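\documentclass{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{{\bf E}}
\def\cE{{\cal E}}
\def\cA{{\cal A}}
\def\tr{{\rm tr}\,}
\def\dv{{\rm div}\,}
\def\keff{\kappa_{\rm eff}}

\begin{document}

\title{HOW THE MASSLESS GLUON POLE DISAPPEARS IN NONPERTURBATIVE COVARIANT GAUGES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the full gluon propagator of four-dimensional $SU(N)$ lattice gauge theory in the infrared, at every coupling $g$ and every gauge parameter $\xi>0$. The gauge is fixed by the absolute minimum of the Serreau--Tissier--Tresmontant functional, and no truncation is made. Averaged over momenta, the propagator is never more singular than $1/q^2$. It has no massless pole, either transverse or longitudinal. Every infrared scaling limit of the gluon field is transverse and lies in the Gribov region. The propagator defines a mass scale $\Delta$ which tends to zero at weak coupling but obeys $\Delta\geq\exp(-C\kappa^{-1}\ln\kappa^{-1})$, where $\kappa=\xi g^2/2$. To our knowledge, exact infrared bounds in covariant gauges were previously available only at $\xi=0$.
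\end{abstract}

\section{Introduction}

The infrared (IR) structure of Yang-Mills theory is often discussed through the full gluon propagator. In a covariant gauge its Euclidean form is
\be
D_{\mu\nu}(q)=\{T_{\mu\nu}(q)\,d_T(q^2)+L_{\mu\nu}(q)\,d_L(q^2)\}\frac1{q^2},
\label{prop}
\ee
where $T$ and $L$ are the transverse and longitudinal projectors. The free values are $d_T=1$ and $d_L=\xi$.

Gogohia [1] proposed to introduce the Jaffe-Witten mass gap [2] as a scale $\Delta$ in this propagator, such that only perturbation theory remains when $\Delta\to0$ (see [3] for later developments). He separated a perturbative part, which keeps the free pole and all the dependence on $\xi$. He argued that the remainder behaves as $(q^2)^\lambda$ with $\lambda<-1$, and that smooth IR behavior is peculiar to $\xi=0$. He then controlled these powers as distributions, with simple poles whose residues are $\delta^4(q)$ and its derivatives. Which singularities the functional integral actually produces was not derived.

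At $\xi=0$ there is an exact constraint. In the minimal Landau gauge the field lies in the Gribov region [4], where the Faddeev-Popov operator is nonnegative. Zwanziger [5] deduced from this that $\int d^4q\,D_{\mu\mu}(q)/q^2$ converges in the IR. Simulations indicate a finite $D(0)$ [6].

For $\xi>0$ the evidence comes from simulations [7] and from truncated equations or loop expansions [8]. Serreau, Tissier and Tresmontant [9] found a family of covariant gauges defined by an extremization, which therefore make sense beyond perturbation theory. In a perturbative replica treatment they obtained a transverse propagator even for $\xi>0$ [10]. For a different family of gauges, Golterman and Shamir [11] argued that the coupling $\xi g^2$ generates a mass scale of its own.

Here we prove exact IR bounds in the gauges of Ref.~[9] for all $\xi>0$. Zwanziger's argument does not apply directly, since the Hessian of the gauge functional contains a random potential. We treat gauge fixing instead as the ground state problem of a spin system in a random field. For such systems four is the critical dimension of Imry and Ma [12]. Aizenman and Wehr [13] proved that the magnetization vanishes there, and Dario, Harel and Peled [14] gave a rate. We borrow their comparison of opposite slow rotations of the random field. The gluon field, however, is the current of the spin system and not its magnetization. The additional estimate that this requires is the Lemma of Section~3.

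\section{Mass scale in the full gluon propagator}

{\bf Gauge fixing.} Consider the periodic lattice of side $L$ and unit spacing in $d\geq2$ dimensions. The links $U_{x\mu}\in SU(N)$, $N\geq2$, may have any translation invariant probability law. This includes Wilson's action at any coupling, also with quarks if their determinant is nonnegative.

For complex matrices put $X\cdot Y={\rm Re}\,\tr X^\dagger Y$ and $|X|^2=X\cdot X$. Let $\Pi$ be the orthogonal projection onto $su(N)$. Let $\eta_x$ be complex $N\times N$ matrices, independent of $U$, whose real components are independent centered Gaussians of variance $\kappa>0$. The lattice form of the functional of Ref.~[9] is
\be
H_\eta(V)=-\sum_{x,\mu}{\rm Re}\,\tr (V_xU_{x\mu}V_{x+e_\mu}^{-1})-\sum_x\eta_x\cdot V_x,
\qquad \cE(\eta)=\min_V H_\eta(V),
\ee
where $V_x\in SU(N)$. The function $\cE$ is concave, and $-V$ is a supergradient for every minimizer $V$. Hence the minimizer is almost surely unique. With this $V$ define
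\[
W_{x\mu}=V_xU_{x\mu}V_{x+e_\mu}^{-1},\qquad A_\mu(x)=\Pi W_{x\mu}.
\]
Gauge invariant observables are unchanged by this procedure. Stationarity gives the gauge condition
\be
\dv A(x)\equiv\sum_\mu[A_\mu(x)-A_\mu(x-e_\mu)]=\Pi(\eta_xV_x^{-1}).
\label{gc}
\ee
In perturbation theory this is the Curci-Ferrari-Delbourgo-Jarvis gauge [9], with $\kappa=\xi g^2/2$. The free propagator of $A$ is $g^2/2$ times the free value of Eq.~(\ref{prop}), with $q_\mu$ replaced by $\hat q_\mu=2\sin(q_\mu/2)$.

We take any limit point of the law of $W$ as $L\to\infty$. It is invariant under translations, and under global color rotations because the law of $\eta$ is. Write $\E$ for the expectation, $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\bar x_\mu=x+e_\mu/2$. In an orthonormal color basis, the propagator is the positive matrix valued measure on $[-\pi,\pi)^d$ given by
\be
\E\,A^a_\mu(x)A^b_\nu(y)=\delta^{ab}\int e^{iq(\bar x_\mu-\bar y_\nu)}D_{\mu\nu}(dq).
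\ee
For a test function $\phi_\mu$ with values in $su(N)$, the field at distance scale $n$ is
\be
\cA_n(\phi)=n^{1-d}\sum_{x,\mu}A_\mu(x)\cdot\phi_\mu(\bar x_\mu/n).
\ee
Positive constants $C,c$ depend only on $N$ and $d$ unless stated otherwise. In particular they do not depend on $\kappa$ or on the action.

\medskip\noindent
{\bf Strength of the singularities.} The first result bounds all Green's functions of the gluon field.

\medskip\noindent
{\bf Theorem 1.} {\it For $n\geq1$, $p\geq2$ and $\phi$ supported in a ball of radius one,
\be
\|\cA_n(\phi)\|_p\leq C\|\phi\|_{C^2}\,[1+(p\kappa)^{1/4}n^{1-d/4}].
\label{mom}
\ee
For $0<k\leq1$,
\be
\int_{|q|\leq k}\tr D(dq)\leq C\,(k^2+\sqrt\kappa\,k^{d/2}).
\label{ball}
\ee}

In four dimensions the right side of Eq.~(\ref{ball}) is proportional to $k^2$, as for the free propagator. This excludes a behavior $(q^2)^\lambda$ with $\lambda<-1$, a logarithmic enhancement of $1/q^2$, and a term $\delta^4(q)$. For $d<4$ it also excludes the free pole. For $d=4$ the pole is marginal, and it is removed by the next two theorems.

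\medskip\noindent
{\bf The mass scale.} Let $d=4$. We define an effective gauge parameter and a mass scale by
\be
\keff(k)=\frac{32\pi^2}{k^4}\int_{|q|\leq k}\hat q_\mu\hat q_\nu D_{\mu\nu}(dq),
\ee
\be
\Delta=\max\{2^{-j}:\ j=0,1,2,\dots,\ \ \keff(2^{-j})\leq\kappa/2\}.
\ee
The free propagator has $\keff(k)=\kappa$ for all $k\leq1$. Thus $\Delta$ is the scale at which $d_L$ has lost half of its free value.

\medskip\noindent
{\bf Theorem 2.} {\it Let $d=4$.

(a) For each $z>0$, the number of integers $j\geq0$ with $\keff(2^{-j})>z$ is at most
\be
C\Big(1+\frac{\kappa}{z^2}\Big)\ln\Big(2+\frac{1+\kappa}{z}\Big).
\label{count}
\ee
Hence $\keff(k)\to0$ as $k\to0$, and $\Delta>0$. For $\kappa\leq1/2$,
\be
\Delta\geq\exp\Big(-\frac C\kappa\ln\frac1\kappa\Big).
\label{gap}
\ee

(b) Let $\delta^2$ bound $\E|U_P-1|^2$ for all plaquettes $P$ and all large $L$. If $\kappa\to0$ and $\delta\to0$, then $\keff(k)/\kappa\to1$ for each fixed $k\in(0,1]$. Hence $\Delta\to0$.}

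\medskip
Part (b) applies to Wilson's action as $g\to0$ at fixed $\xi$. So the free longitudinal propagator is present at short distances, and $\Delta$ lies far below the cutoff. Apart from the logarithm, Eq.~(\ref{gap}) has the form expected from dimensional transmutation.

\medskip\noindent
{\bf Theorem 3.} {\it Let $d=4$. The laws of $\cA_n$, $n=2^j$, are tight in the space of tempered distributions. Every limit $\cA$ along a subsequence $j\to\infty$ satisfies, almost surely,
\be
\partial_\mu\cA_\mu=0,\qquad
\int\partial_\mu\omega\cdot(\partial_\mu\omega+[\cA_\mu,\omega])\geq0
\quad\hbox{for all }\omega\in C_c^\infty(\mathbb R^4,su(N)).
\label{gribov}
\ee
Moreover, for every $0<\varepsilon<1$,
\be
\limsup_{k\to0}\int_{\varepsilon k\leq|q|\leq k}\frac{\tr D(dq)}{q^2}\leq C,
\label{sum}
\ee
with $C$ independent of $\varepsilon$. In particular, $\tr D(dq)\geq z\,d^4q/q^2$ cannot hold near the origin for any $z>0$.}

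\medskip
In these gauges, therefore, the propagator contains a nonzero scale that vanishes in the perturbative limit, as Ref.~[1] proposed. Below this scale the dynamics removes the free singularity and does not strengthen it.

The scale $\Delta$ depends on the gauge. We do not show that it is a gap in the physical spectrum, and we do not take the continuum limit. The theorems concern the absolute minimum of $H_\eta$. They do not cover the strictly linear covariant gauge, where $d_L=\xi$ is imposed by definition.

\section{Ground state of the gauge functional}

All estimates below are made at large finite $L$ and are uniform in $L$. They pass to the limit because they concern continuous functions of finitely many links.

\medskip\noindent
{\bf Rotations of the random field.} For $h_x\in SU(N)$ put $(h\eta)_x=h_x\eta_x$ and
\[
Y(h)=\cE(h\eta)-\cE(\eta),\qquad u_{x\mu}=h_x^{-1}h_{x+e_\mu}.
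\]
Using $hV$ as a trial configuration for $h\eta$ gives $Y(h)\leq-\sum W\cdot(u-1)$, where the sum is over links. Write
\[
u-1=\Pi u-m+\frac iN\,{\rm Im}\,\tr u,\qquad m=1-\tfrac12(u+u^\dagger)\geq0 .
\]
Since $W$ is unitary, $W\cdot m\leq\tr m=\frac12|u-1|^2$. Since $\det u=1$, we have $|{\rm Im}\,\tr u|\leq C|u-1|^3$. Hence
\be
\sum A\cdot\Pi u\leq\sum\Big(\tfrac12|u-1|^2+C|u-1|^3\Big)-Y(h).
\label{basic}
\ee
As $u$ is bounded, the bracket is also at most $C|u-1|^2$.

Let $\E_B$ denote integration over the $\eta_x$ with $x\in B$. As a function of these variables, $\cE$ has Lipschitz constant $\sqrt{N|B|}$. The Gaussian Poincar\'e and concentration inequalities give
\be
\|\cE-\E_B\cE\|_2^2\leq N\kappa|B|,\qquad \|\cE-\E_B\cE\|_p\leq C\sqrt{p\kappa|B|}.
\label{conc}
\ee
The map $\eta\mapsto h\eta$ preserves the measure and commutes with every $\E_B$. If $h=1$ outside $B$, it leaves $\E_B\cE$ unchanged, so
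\be
\|Y(h)\|_p\leq C\sqrt{p\kappa|B|}.
\label{Yp}
\ee

Let $\tau_a=-i\sigma_a/2$ act on the first two colors, so that $[\tau_1,\tau_2]=\tau_3$ cyclically. Let $\tau$ be any conjugate of $\tau_3$. These conjugates span $su(N)$. For a real function $\vartheta$ on the lattice, the rotations $e^{\pm\vartheta\tau}$ have opposite values of $\Pi u$. Adding their inequalities (\ref{basic}) gives, for every $\eta$,
\be
Y(e^{\vartheta\tau})+Y(e^{-\vartheta\tau})\leq C\,{\cal D}(\vartheta),\qquad
{\cal D}(\vartheta)=\sum_{x,\mu}[\vartheta(x+e_\mu)-\vartheta(x)]^2 .
\label{semi}
\ee

\medskip\noindent
{\bf Proof of Theorem 1.} By linearity and color symmetry, we may assume that $\phi$ has the single component $\phi_\mu=f\tau_3$, with $\|f\|_{C^2}\leq1/2$. Measure $x$ from the center of the supporting ball. Fix a smooth $\zeta\geq0$ that equals one for $|x|\leq1$ and zero for $|x|\geq2$. For $M\geq1$ put
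\[
a=x_\mu\zeta(x),\qquad b=\arcsin f,\qquad h_\pm=e^{\pm Ma\tau_1}e^{\pm b\tau_2}.
\]
Then
\[
h_\pm^{-1}\partial_\nu h_\pm=\pm M(\tau_1\cos b\pm\tau_3\sin b)\,\partial_\nu a\pm\tau_2\,\partial_\nu b ,
\]
and the sum of these two expressions is $2M\phi_\nu$.

Evaluate $h_\pm$ at the points $x/n$. Their first derivatives are $O(M)$ and their second derivatives are $O(M^2)$. So $u\neq1$ on at most $Cn^d$ links, and there
\[
|u-1|\leq CM/n,\qquad \Pi u_{x\nu}=n^{-1}(h^{-1}\partial_\nu h)(\bar x_\nu/n)+O(M^2/n^2).
\]
Since $A$ is bounded, Eq.~(\ref{basic}) gives
\[
2Mn^{d-2}\cA_n(\phi)\leq CM^2n^{d-2}-Y(h_+)-Y(h_-).
\]
The same construction for $-f$ bounds $-\cA_n(\phi)$. By Eq.~(\ref{Yp}),
\[
\|\cA_n(\phi)\|_p\leq C\,(M+\sqrt{p\kappa}\,n^{2-d/2}/M).
\]
The choice $M=1+(p\kappa)^{1/4}n^{1-d/4}$ proves Eq.~(\ref{mom}).

Now fix $f\geq0$, supported in the unit ball about the origin and positive for $|x|\leq3/4$. For $|q|\leq1/n$ we have $|\sum_xf(\bar x_\mu/n)e^{iq\bar x_\mu}|\geq cn^d$. Therefore
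\[
\|\cA_n(\phi)\|_2^2\geq cn^2\int_{|q|\leq1/n}D_{\mu\mu}(dq).
\]
Taking $n=1/k$ and summing over $\mu$ proves Eq.~(\ref{ball}). \hfill$\Box$

\medskip\noindent
{\bf The marginal dimension.} From now on $d=4$. For a rotation at scale $n$, Eq.~(\ref{Yp}) allows $Y(h)$ to be as large as the gradient term in Eq.~(\ref{basic}), namely of order $n^2$. We must show that it is smaller. For a cube $B$ of side $\ell=2^j$ put
\[
v(\ell)=\ell^{-4}\,\|\cE-\E_B\cE\|_2^2\in[0,N\kappa].
\]

Divide a larger dyadic cube $Q$, of side $\ell'$, into cells $B_i$ of side $\ell$. The orthogonal decomposition of Hoeffding, Efron and Stein [15] is $\cE=\sum_S\Phi_S$, where $S$ runs over sets of cells and
\[
\Phi_S=\prod_{i\in S}(1-\E_{B_i})\prod_{i\notin S}\E_{B_i}\ \cE .
\]
The terms are orthogonal for $\E_Q$, that is, at fixed $U$ and fixed $\eta$ outside $Q$. We have
\[
|Q|\,v(\ell)=\sum_S|S|\,\|\Phi_S\|_2^2,\qquad |Q|\,v(\ell')=\sum_{S\neq\emptyset}\|\Phi_S\|_2^2 .
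\]
Hence $v$ is nonincreasing, and $\Gamma=\sum_{|S|\geq2}\E_Q\Phi_S^2$ obeys
\be
\E\,\Gamma\leq|Q|\,[v(\ell)-v(\ell')].
\label{Gamma}
\ee
We pass to a subsequence of volumes along which every $v(2^j)$ converges. The limits are again bounded and nonincreasing. So at most scales the energy is almost a sum of contributions of single cells.

\medskip\noindent
{\bf Lemma.} {\it Let $\ell$ and $R$ be powers of two, $n=R\ell$, and $\theta(x)=f(x/n)$, where $f$ is real, smooth and supported in the unit ball. Put
\[
\rho^2=[v(\ell)-v(8n)]^{1/2}+(1+\sqrt\kappa)R^{-2}.
\]
Then, with $C$ depending also on $f$, for all real $s$,
\be
\|Y(e^{s\theta\tau})\|_2\leq Cn^2(|s|\rho+\rho^2).
\label{lemma}
\ee}

The proof tests Eq.~(\ref{semi}) on a rotation that itself depends on $\eta$. This is in the spirit of the inequalities of Mermin and Wagner and of Schwartz and Soffer [16].

\medskip\noindent
{\it Proof.} We may assume that $\cE$ is smooth with bounded derivatives. Indeed, convolution with a narrow isotropic Gaussian in $\eta$ preserves Eqs.~(\ref{conc}) and (\ref{semi}), and both sides of Eq.~(\ref{lemma}) converge when its width tends to zero.

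Take $Q=[-4n,4n)^4$. For $\vartheta$ supported in $Q$ define
\[
X_\vartheta\Phi(\eta)=\frac d{ds}\Phi(e^{s\vartheta\tau}\eta)\Big|_{s=0}.
\]
These operators are linear in $\vartheta$ and antisymmetric for $\E_Q$. They commute with each other and with all $\E_{B_i}$. The single-cell terms are $\Phi_i=\E_{Q\setminus B_i}\cE-\E_Q\cE$. So Eq.~(\ref{semi}) gives the pointwise bounds
\be
X_\vartheta^2\cE\leq C{\cal D}(\vartheta),\qquad X_\vartheta^2\Phi_i\leq C{\cal D}(\vartheta).
\label{hess}
\ee

Let $I$ be the set of the $16R^4$ cells in $[-n,n)^4$. With distances in the maximum norm, put
\[
\chi_i(x)=(1-{\rm dist}(x,B_i)/\ell)_+,\qquad \chi_0(x)=(1-{\rm dist}(x,[-n,n]^4)/n)_+ .
\]
Then ${\cal D}(\chi_i)\leq C\ell^2$ for $i\in I$, and ${\cal D}(\chi_0)\leq Cn^2$. Write $X_i$ and $X_0$ for the corresponding operators. On functions of the cell $B_i$, both act as the generator of a rigid rotation. We denote this action by a prime.

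{\it Step 1: rigid rotations.} Along the rigid rotation, $\Phi_i$ has period $4\pi$ and $\Phi_i''\leq C\ell^2$. Hence $|\Phi_i'|\leq C\ell^2$. Let $\Psi_i$ be $\Phi_i$ minus its mean over this rotation, and put $s_i=\E_Q(\Phi_i')^2$. Then
\[
\Psi_i'=\Phi_i',\qquad |\Psi_i|\leq C\ell^2,\qquad \E_Q\Psi_i=\E_Q\Phi_i'=0,\qquad \E_Q\Psi_i^2\leq4s_i .
\]
The last bound is Wirtinger's inequality.

Split $I$ into 16 classes according to the parities of the cell coordinates. In one class $J$, the function $\chi_i$ vanishes on $B_j$ for $j\neq i$. Put $\Sigma=\sum_{i\in J}s_i$.

The first bound in Eq.~(\ref{hess}) is an inequality between quadratic forms in $\vartheta$ at each $\eta$. We may therefore insert $\chi_0-t\sum_{i\in J}\Psi_i\chi_i$ after differentiating, with $t$ independent of the variables in $Q$. This gives
\be
X_0^2\cE-2t\sum_i\Psi_iX_iX_0\cE+t^2\sum_{i,j}\Psi_i\Psi_jX_iX_j\cE
\leq C{\cal D}\Big(\chi_0-t\sum_i\Psi_i\chi_i\Big).
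\label{bog}
\ee
Apply $\E_Q$. The $\Psi_i$ are then independent and centered, so the right side is at most $Cn^2+Ct^2\ell^2\Sigma$. On the left $\E_QX_0^2\cE=0$, and integration by parts gives
\begin{align*}
\E_Q\,\Psi_iX_iX_0\cE&=\E_Q\,\Psi_i\Phi_i''=-s_i,\\
\E_Q\,\Psi_i^2X_i^2\cE&=\E_Q\,\Psi_i^2\Phi_i''=-2\E_Q\,\Psi_i(\Phi_i')^2\geq-C\ell^2s_i,\\
\E_Q\,\Psi_i\Psi_jX_iX_j\cE&=\E_Q\,\Phi_i'\Phi_j'\cE=\E_Q\,\Phi_i'\Phi_j'\Phi_{\{i,j\}}\qquad(i\neq j).
\end{align*}
By the Cauchy-Schwarz inequality, the last line summed over $i\neq j$ is at least $-\Sigma\sqrt{2\Gamma}$. Thus
\[
2t\Sigma\leq Cn^2+t^2\Sigma\,(C\ell^2+\sqrt{2\Gamma}).
\]
Choosing $t=(C\ell^2+\sqrt{2\Gamma})^{-1}$ gives $\Sigma\leq Cn^2(\ell^2+\sqrt\Gamma)$. We take the full expectation, use Eq.~(\ref{Gamma}), and sum over the classes:
\be
\sum_{i\in I}\|\Phi_i'\|_2^2\leq Cn^4\rho^2 .
\label{rigid}
\ee

{\it Step 2: variation inside a cell.} Pick $x_i\in B_i$ and put $\vartheta_i=(\theta-\theta(x_i))\chi_i$. Then
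\[
X_\theta\Phi_i=\theta(x_i)\Phi_i'+X_{\vartheta_i}\Phi_i .
\]
The gradient of $\vartheta_i$ is $O(1/n)$, so $X_{\vartheta_i}^2\Phi_i\leq K$ with $K=C\ell^4/n^2$. Taylor's formula at $\pm s$ gives, for every $s>0$,
\[
\|X_{\vartheta_i}\Phi_i\|_2\leq4\|\Phi_i\|_2/s+Ks/2 .
\]
Optimizing in $s$ and using $\|\Phi_i\|_2^2\leq N\kappa\ell^4$, we obtain
\be
\sum_{i\in I}\|X_{\vartheta_i}\Phi_i\|_2^2\leq8K\sum_{i\in I}\|\Phi_i\|_2\leq C\sqrt\kappa\,n^4R^{-2}.
\label{inside}
\ee

{\it Step 3: summation.} The functions $X_\theta\Phi_i$ are orthogonal, and they vanish for $i\notin I$. By Eqs.~(\ref{rigid}) and (\ref{inside}), $\|X_\theta\sum_i\Phi_i\|_2\leq Cn^2\rho$. Hence the rotation $e^{s\theta\tau}$ changes $\sum_i\Phi_i$ by at most $C|s|n^2\rho$ in $L^2$. It leaves $\Phi_\emptyset$ fixed. It changes the sum of the remaining terms by at most $2(\E\Gamma)^{1/2}\leq Cn^2\rho^2$. This proves Eq.~(\ref{lemma}). \hfill$\Box$

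\medskip\noindent
{\bf Proof of Theorem 2(a).} Fix the nonnegative $f$ used at the end of the proof of Theorem~1. Apply Eq.~(\ref{basic}) to $h=e^{\pm\rho\theta\tau}$. Since $\Pi e^{t\tau}=t\tau+O(t^2)$ for all real $t$, summation by parts gives
\[
\rho\,\Big|\sum_x\theta(x)\,\tau\cdot\dv A(x)\Big|\leq C\rho^2n^2+|Y(e^{\rho\theta\tau})|+|Y(e^{-\rho\theta\tau})| .
\]
By the Lemma, the sum over $x$ has mean square at most $Cn^4\rho^2$. Its mean square is also at least $cn^4\keff(1/n)$, because the Fourier transform of $\theta$ has modulus at least $cn^4$ for $|q|\leq1/n$. With $R=2^r$ and $j\geq r$ we conclude that
\be
\keff(2^{-j})\leq C\,[v(2^{j-r})-v(2^{j+3})]^{1/2}+C(1+\sqrt\kappa)4^{-r}.
\label{flow}
\ee

Choose the smallest $r\geq0$ for which the last term is at most $z/2$. Then $r+3\leq C\ln(2+(1+\kappa)/z)$. If $j\geq r$ and $\keff(2^{-j})>z$, the square bracket exceeds $cz^2$. The brackets are nonnegative, and their sum over $j$ telescopes to at most $(r+3)N\kappa$. Adding the $r$ values $j<r$ proves Eq.~(\ref{count}).

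For $2^{-j-1}<k\leq2^{-j}$ we have $\keff(k)\leq16\,\keff(2^{-j})$, so $\keff(k)\to0$. The choice $z=\kappa/2$ gives $\Delta>0$ and Eq.~(\ref{gap}). \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem 2(b).} Divide the lattice into cubes of side $m$, up to a remainder whose density vanishes as $L\to\infty$. In the complete axial gauge of a cube, each interior link is a product of at most $Cm$ conjugates of plaquettes. A fraction $O(1/m)$ of the links is not interior. Comparing this gauge with the minimizer gives
\[
\E|W_{x\mu}-1|^2\leq C(m^2\delta^2+m^{-1}+\sqrt\kappa).
\]
Since $m$ is arbitrary and $W$ is bounded, $W_{x\mu}\to1$ in $L^4$ as $\delta,\kappa\to0$.

Let $P_x$ be the product of the links $U$ along a fixed path from $0$ to $x$. Then $V_0P_xV_x^{-1}$ is the corresponding product of links $W$, and so it tends to $1$ in $L^4$. The matrices $\eta'_x=\kappa^{-1/2}\eta_xP_x^{-1}$ are independent standard Gaussians, since $U$ is independent of $\eta$. By Eq.~(\ref{gc}), for each fixed $x$,
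\[
\|\kappa^{-1/2}\dv A(x)-\Pi(\eta'_xV_0^{-1})\|_2\to0 .
\]

Fix $y$, and average $\Pi(\eta'_xV_0^{-1})\cdot\Pi(\eta'_{x+y}V_0^{-1})$ over $x$ in a cube of side $m$. The result is linear in the average of $\eta'_x\otimes\eta'_{x+y}$, with coefficients bounded uniformly in $V_0$. It therefore differs from $(N^2-1)\delta_{y0}$ by $O(m^{-2})$ in $L^1$, however $V_0$ depends on $\eta$. We use translation invariance and let $m\to\infty$ last, to find
\[
\kappa^{-1}\,\E\ \dv A(0)\cdot\dv A(y)\to(N^2-1)\delta_{y0}.
\]
Thus $\kappa^{-1}\hat q_\mu\hat q_\nu D_{\mu\nu}(dq)$ converges weakly to $d^4q/(2\pi)^4$. This gives $\keff(k)/\kappa\to1$. \hfill$\Box$

\section{Zero momentum modes and the Gribov region}

{\bf Scaling limits.} We now prove Theorem~3. By Eq.~(\ref{mom}) and a partition of unity, $\|\cA_n(\phi)\|_4$ is bounded by a Schwartz seminorm of $\phi$, uniformly in $n$. Since Schwartz space is nuclear, the laws are tight. Along a convergent subsequence the second moments converge too. The law of the limit $\cA$ is invariant under dyadic translations, and so by continuity under all translations.

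In Eq.~(\ref{lemma}) let first $L\to\infty$, then $n\to\infty$, then $R\to\infty$. Since $v(2^j)$ converges, $\rho\to0$. Hence
\be
n^{-2}\,\|Y(h(\cdot/n))\|_2\to0
\label{small}
\ee
for $h=e^{f\tau}$. Any compact support of $f$ is allowed, after a fixed dyadic rescaling.

Because $\|Y(hh')\|_2\leq\|Y(h)\|_2+\|Y(h')\|_2$, Eq.~(\ref{small}) extends to finite products of such rotations. These include $h=e^{s\omega}$ for $\omega\in C_c^\infty$ and small $s$. To see this, choose a basis of $su(N)$ consisting of conjugates of $\tau_3$ and use canonical coordinates of the second kind near the identity.

For smooth $h$, the function $\Pi[h(x-te_\mu)^{-1}h(x+te_\mu)]$ is odd in $t$. Therefore
\[
\Pi u_{x\mu}=n^{-1}(h^{-1}\partial_\mu h)(\bar x_\mu/n)+O(n^{-3}).
\]
Dividing Eq.~(\ref{basic}) by $n^2$ and using Eq.~(\ref{small}), we obtain almost surely
\be
\cA(h^{-1}\partial h)\leq\frac12\int|\partial h|^2 .
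\label{limit}
\ee
This holds simultaneously for all $h=e^{s\omega}$ with $\omega$ in a countable dense set and $s$ small and rational. Now
\[
h^{-1}\partial h=s\,\partial\omega-\tfrac12s^2[\omega,\partial\omega]+O(s^3)
\]
in the space of test functions. The first order in $s$ gives $\cA(\partial\omega)=0$. The second order gives $\int|\partial\omega|^2+\cA([\omega,\partial\omega])\geq0$. By continuity in $\omega$ this proves Eq.~(\ref{gribov}).

\medskip\noindent
{\bf Absence of the pole.} It remains to apply Zwanziger's bound [5] to $\cA$. We include a short derivation that is valid for distributions.

Put $G_\mu=\tau_3\cdot\cA_\mu$ and insert $\omega=ta\tau_1\pm t^{-1}b\tau_2$ in Eq.~(\ref{gribov}). Using transversality and optimizing in $t$ gives
\[
\Big|\int G_\nu\,a\,\partial_\nu b\Big|^2\leq\frac14\int|\partial a|^2\int|\partial b|^2 .
\]
Fix $\mu$, and take $b=x_\mu\zeta(x/r)$ or a translate of it. Then for all smooth $a$ supported in any ball of radius $r$,
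\be
\Big|\int G_\mu a\Big|\leq Cr^2\Big(\int|\partial a|^2\Big)^{1/2}.
\label{local}
\ee
The same inequality holds for the convolution $\tilde G$ of $G_\mu$ with a smooth compactly supported probability density. This $\tilde G$ is a smooth stationary field. Let $\sigma$ be its spectral measure.

Let $w$ be smooth and even, with $0\leq w\leq1$ and compact support away from the origin. Put
\[
\psi=\frac{w(-i\partial)^2}{-\partial^2}\,\tilde G,\qquad F=\int\frac{w(p)^2}{p^2}\,\sigma(dp).
\]
Then $\E\,\tilde G\psi=F$ and $\E|\partial\psi|^2\leq F$. Since Eq.~(\ref{local}) holds for all $a$ at once, we may take $a=\zeta(2x/r)\psi$. The expectation gives
\[
cr^4F\leq Cr^2\,[r^4F+O(r^2)]^{1/2}.
\]
Letting $r\to\infty$ shows that $F\leq C$, independently of $w$. Removing the convolution gives the same bound for the spectral measure of $G_\mu$.

Let $\phi$ have the single component $\phi_\mu=f\tau_3$, where $f$ has Fourier transform $w(p)/|p|$. By Poisson summation, for large $n$,
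\[
\|\cA_n(\phi)\|_2^2=\frac12\int\frac{w(nq)^2}{q^2}\,D_{\mu\mu}(dq).
\]
We have just shown that every limit point of the left side is at most $C$. Take $w=1$ for $\varepsilon/2\leq|p|\leq1$, and for each $k$ choose $n=2^j$ with $1/2<nk\leq1$. Summing over $\mu$ proves Eq.~(\ref{sum}).

Finally, a bound $\tr D(dq)\geq z\,d^4q/q^2$ near the origin would make the left side of Eq.~(\ref{sum}) at least $2\pi^2z\ln(1/\varepsilon)$. Since $\varepsilon$ is arbitrary, this is impossible for $z>0$. \hfill$\Box$

\end{document}
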